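\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Large deviations through shocks]{Large deviation principles for
density-dependent McKean--Vlasov SDEs and forward-backward SDEs
through shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider one-dimensional diffusions with small noise whose coefficients
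are functions of the solution of a viscous conservation law. They include
McKean--Vlasov equations depending on the density or on the distribution
function, and fully coupled forward-backward SDEs. We prove a large deviation
principle on time intervals of any length, for arbitrary bounded data and
every smooth flux that is affine on no interval. In particular, shocks may
form and interact. The cost of following a shock is a principal eigenvalue
attached to its viscous profile. For density-dependent equations the rate
function reduces to the Freidlin--Wentzell action, evaluated at the larger
one-sided limit of the entropy solution. For forward-backward equations it
is not determined by the limiting drift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to determine the large deviations, as $\e\to0$, of the
McKean--Vlasov stochastic differential equation (MVSDE)
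\begin{equation}\label{mv}
\dif X^\e(t)=b\big(\rho^\e(t,X^\e(t))\big)\dif t
+\sqrt\e\,\sigma\big(\rho^\e(t,X^\e(t))\big)\dif W(t),\quad t\in[0,T],
\end{equation}
where $\rho^\e(t,\cdot)$ is the density of $X^\e(t)$, and of the fully
coupled forward-backward SDE (FBSDE)
\begin{equation}\label{fb}
\begin{gathered}
\dif X^\e(t)=b(Y^\e(t))\dif t+\sqrt\e\,\dif W(t),\\
\dif Y^\e(t)=Z^\e(t)\dif W(t),\qquad Y^\e(T)=g(X^\e(T)).
\end{gathered}
\end{equation}
Here $W$ is a one-dimensional Brownian motion and $T>0$ is arbitrary. Both
equations are governed by a viscous conservation law
\begin{equation}\label{pde}
\p_tu^\e+\p_xf(u^\e)=\frac\e2\,\p_x^2A(u^\e),\qquad u^\e(0,\cdot)=u_0.
\end{equation}
In \eqref{mv}, $\rho^\e=u^\e$ with $f(c)=cb(c)$ and $A(c)=c\sigma^2(c)$.
In \eqref{fb}, $Y^\e(t)=u^\e(T-t,X^\e(t))$ with $f'=-b$, $A(c)=c$ and
$u_0=g$. Even for smooth data, the limit of $u^\e$ generally develops shocks.

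Equation \eqref{mv} goes back to McKean's probabilistic representation of
Burgers' equation \cite{Mc}; see also \cite{Sz,BR}, and \cite{BT} for the
version depending on the distribution function. Equation \eqref{fb} describes
optimally controlled diffusions. The deterministic particle paths of
conservation laws are studied in \cite{FMO}, and the zero-noise limit of
finite rank-based systems in \cite{JR}.

Large deviation principles (LDPs) for MVSDEs with small noise were proved in
\cite{HIP,RST,LSZZ}. There the coefficients are continuous in the law for a
Wasserstein distance, and the law collapses to a Dirac mass. Neither holds
for \eqref{mv}. For FBSDEs, LDPs were obtained in \cite{CG,CGZ,FR} under
assumptions that keep $u^\e$ regular as $\e\to0$, such as a short horizon or
strong damping. The general theorem of \cite{CF} requires uniformly
convergent coefficients. Fixed discontinuous coefficients are treated in
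\cite{BDE,CS,KS}. Some special cases of our problem are accessible by
classical means: for linear $b$, for instance, \eqref{fb} is a Doob transform
of Brownian motion by the Cole--Hopf formula. But these results leave open
whether an LDP holds in general once shocks have formed, and what its rate
function is. We know of no conjectured answer in print.

The natural guess is to replace $u^\e$ by its limit and apply the theory of
discontinuous coefficients. The next example shows that this is wrong.

\begin{example}\label{ex}
In \eqref{fb} take $X^\e(0)=0$, $g=-\sgn$ and $b(y)=-y^{2m-1}$, where
$m\ge1$ is an integer. For every $m$ the drift of $X^\e$ converges to
$\sgn x$. For the diffusion with drift $\sgn x$, the path $\varphi\equiv0$
has cost $T/2$. We show in Section \ref{sec:fb} that for $X^\e$ its cost is
$\lambda_mT$, where
\[
\lambda_1=\frac12,\qquad 0<\lambda_m\le\frac2{4m-1}<\frac12\quad(m\ge2).
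\]
\end{example}

The reason is that a viscous shock has width of order $\e$, which is also
the scale on which drift and noise balance. A particle can remain inside the
layer for a macroscopic time.

Our main result, Theorem \ref{main}, settles the problem for all bounded
data and all smooth fluxes that are affine on no interval. No convexity,
bounded variation or piecewise smoothness is assumed. For \eqref{mv} the
rate function takes the form
\[
I(\varphi)=\int_0^T
\frac{|\dot\varphi(t)-b(u^*(t,\varphi(t)))|^2}
{2\sigma^2(u^*(t,\varphi(t)))}\dif t,
\]
where $u^*(t,x)=\max\{u(t,x-),u(t,x+)\}$ and $u$ is the entropy solution.

The proof has an analytic part and a probabilistic part. We first show that,
near almost every point of a given path, $u^\e$ is uniformly close to a
constant or solves the travelling wave equation up to a uniformly small
error. Expansions of this kind are classical for piecewise smooth solutions
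\cite{GX}. Our argument combines De Giorgi's iteration, used for inviscid
conservation laws by Silvestre \cite{Si}, with the interaction functional of
Varadhan, in the form used by Golse and Perthame \cite{GP}. Entire solutions
appear as blow-up limits, as in \cite{GS}. We then bound the probability of
following the layer by a principal eigenvalue, in the spirit of
\cite{DV,IR}. When the noise is shifted, the law in the coefficients stays
frozen at its unperturbed value at the same $\e$, as stressed by Liu, Song,
Zhai and Zhang \cite{LSZZ}.

Section 2 fixes the assumptions and defines the cost of a shock. Section 3
contains the analysis of \eqref{pde}. The general LDP is proved in
Section 4. Section 5 applies it to density-dependent MVSDEs, rank-based
MVSDEs and FBSDEs.

\section{Framework}

Fix $T>0$ and a nondegenerate compact interval $\II$. We assume the following.
\begin{itemize}
\item[(A1)] $f,A\in C^\infty(\II)$, $A'>0$, and $f$ is affine on no
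subinterval of $\II$. The datum $u_0:\R\to\II$ is Borel.
\item[(A2)] $b,\sigma\in C(\II)$ and $\sigma>0$. We write $a=\sigma^2$.
\end{itemize}
A \emph{solution with viscosity $\nu$} is a smooth $\II$-valued function
satisfying the differential equation in \eqref{pde} with $\e=\nu$. We use
three known facts.
\begin{itemize}
\item[(P1)] Equation \eqref{pde} has a unique $\II$-valued weak solution
$u^\e$, which is smooth for $t>0$. If $v$ is a solution with viscosity $\nu$
on $[t-\nu,t]\times[x-\nu,x+\nu]$, then
$|\p^\alpha v(t,x)|\le C_\alpha\nu^{-|\alpha|}$ for every multi-index
$\alpha$. These are the interior estimates of \cite[Chapter V]{LSU}, rescaled.
\item[(P2)] As $\e\to0$, $u^\e$ converges in $L^1_{\rm loc}$ to the entropy
solution $u$ of $\p_tu+\p_xf(u)=0$ with datum $u_0$; see \cite{Kr,CoG}.
\item[(P3)] For every $t>0$, $u(t,\cdot)$ has a representative with one-sided
limits $u(t,x\pm)$ at every $x$; see \cite{BM} and \cite[Theorem 1]{Ma}.
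The compact support assumed in \cite{Ma} is removed by finite speed of
propagation.
\end{itemize}

Let $\iota\in\{1,-1\}$ be the direction of time. Put $w^\e=u^\e$ and $w=u$
if $\iota=1$. Put $w^\e(t,x)=u^\e(T-t,x)$ and $w(t,x)=u(T-t,x)$ if
$\iota=-1$. We study
\begin{equation}\label{sde}
\dif X^\e(t)=b\big(w^\e(t,X^\e(t))\big)\dif t
+\sqrt\e\,\sigma\big(w^\e(t,X^\e(t))\big)\dif W(t).
\end{equation}
The coefficients are bounded, Borel and uniformly elliptic. Hence weak
solutions exist, are unique in law and are strong Markov
\cite[Exercise 7.3.3]{SV}. We write $\PP_{t,x}$ for the law of the solution
started from $x$ at time $t$. The initial condition satisfies:
\begin{itemize}
\item[(A3)] either $X^\e(0)=x_\e\to x$, and we put $S=\{x\}$; or the law of
$X^\e(0)$ does not depend on $\e$ and has compact support $S$.
\end{itemize}

For a state $c\in\II$ and a velocity $\theta\in\R$, let
\[
L(c,\theta)=\frac{(\theta-b(c))^2}{2a(c)}.
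\]
Given $u_-,u_+\in\II$, let $K$ be the closed interval between them. If
$u_-\ne u_+$, let $\ell$ be the affine function that agrees with $f$ at
$u_\pm$, let $s$ be its slope, and set
\[
q=\frac{2(f-\ell)}{A'},\qquad \mathcal N=\{c\in K:q(c)=0\}.
\]
By (A1), $\mathcal N$ is nowhere dense. We call the components of
$K\setminus\mathcal N$ \emph{gaps}. For $c\in K$, let $U_c:\R\to K$ solve
\[
U_c'=q(U_c),\qquad U_c(0)=c.
\]
Then $U_c((x-st)/\e)$ is a travelling wave of \eqref{pde}. The profile $U_c$
is constant if $c\in\mathcal N$. Otherwise it is a diffeomorphism onto the
gap containing $c$. For a nonzero $\psi\in H^1(\R)$, put
\begin{equation}\label{ray}
\mathcal R_c(\psi)=
\frac{\displaystyle\int_\R\Big(\psi'-\frac{b(U_c)-\theta}{a(U_c)}\psi\Big)^2\dif\xi}
{\displaystyle2\int_\R\frac{\psi^2}{a(U_c)}\dif\xi}.
\end{equation}
Define
\begin{equation}\label{Lam}
\Lambda(u_-,u_+,\theta)=
\begin{cases}
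L(u_-,\theta),&u_-=u_+,\\
\inf_{c\in K}\inf_\psi\mathcal R_c(\psi),&u_-\ne u_+.
\end{cases}
\end{equation}
By density, one may restrict $\psi$ to $C_c^\infty(\R)$.

To interpret \eqref{ray}, let $\Gamma'=(b(U_c)-\theta)/a(U_c)$ and
$\psi=e^\Gamma y$. Then
\begin{equation}\label{SL}
\mathcal R_c(\psi)=
\frac{\int e^{2\Gamma}(y')^2\dif\xi}{2\int a(U_c)^{-1}e^{2\Gamma}y^2\dif\xi}.
\end{equation}
This is the Rayleigh quotient of $-\mathcal G_c$, where
\[
\mathcal G_cy=\tfrac12a(U_c)y''+(b(U_c)-\theta)y'
=\tfrac12a(U_c)e^{-2\Gamma}(e^{2\Gamma}y')'
\]
is the generator of the particle inside the layer.

\begin{lemma}\label{basic}
The function $\Lambda$ is Borel and $0\le\Lambda\le C(1+\theta^2)$. If
$u_-\ne u_+$, then $\Lambda(u_-,u_+,\theta)\le L(c,\theta)$ for all
$c\in\mathcal N$, and the infimum in \eqref{Lam} may be restricted to
$c\in K\setminus\mathcal N$.
\end{lemma}

\begin{proof}
For $c\in\mathcal N$ the coefficients in \eqref{ray} are constant and the
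cross term integrates to zero. Spreading out $\psi$ gives
$\inf_\psi\mathcal R_c=L(c,\theta)$. For $c$ in a gap, translating $\psi$ to
$\pm\infty$ gives $\inf_\psi\mathcal R_c\le L(c',\theta)$ for both endpoints
$c'$ of the gap. Such endpoints are dense in $\mathcal N$. This proves the
bounds and the last assertion. Finally, write $c=ru_-+(1-r)u_+$ with
$r\in[0,1]$. On $\{u_-\ne u_+\}$ this exhibits $\Lambda$ as an infimum of
continuous functions, so $\Lambda$ is Borel.
\end{proof}

\section{The viscous conservation law along a path}

We begin by showing that a viscous solution has no thin spikes, however
small the viscosity. Let $Q=[-1,0]\times[-1,1]$, and let $|\cdot|$ denote
Lebesgue measure when applied to sets.

\begin{lemma}\label{spike}
For all $c<c'$ in $\II$ there is $\delta>0$ with the following property.
Let $v$ be a solution on $2Q$ with viscosity $\nu\le1$, and suppose
$v(0,0)>c'$. Then the component $\Omega$ of $Q\cap\{v>c\}$ containing
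$(0,0)$ satisfies $|\Omega|\ge\delta$. If $v(0,0)<c$, the same holds for
$Q\cap\{v<c'\}$.
\end{lemma}

\begin{proof}
The second statement follows from the first by considering $-v$. Below, $C$
depends only on $f,A,c,c'$. By (A1) there is an interval
$[k_0,k_\infty]\subset(c,c')$ on which $|f''|\ge\kappa>0$. For $j\ge0$ set
\begin{gather*}
k_j=k_\infty-2^{-j}(k_\infty-k_0),\qquad d_j=\tfrac14(k_{j+1}-k_j),\\
Q_j=\tfrac12(1+2^{-j})Q,\qquad m_j=|\Omega\cap Q_j\cap\{v>k_j\}|.
\end{gather*}
By (P1), $\nu(|\p_tv|+|\p_xv|)\le C$ on $Q$. Thus $v>k_\infty$ on
$C^{-1}\nu Q$, and
\begin{equation}\label{mlow}
\nu^2\le Cm_j\qquad\text{for all }j.
\end{equation}

For a smooth function $E$ vanishing on $(-\infty,k_0]$, define
$f_E(r)=\int_{k_0}^rE'f'$ and $A_E(r)=\int_{k_0}^rE'A'$. We abbreviate
$E(v)1_\Omega$ to $E$, and do likewise for $f_E$, $A_E$ and $E''$. Since
$k_0>c$, these functions are smooth on $Q$. They satisfy
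\begin{equation}\label{ent}
\p_tE+\p_xf_E-\frac\nu2\p_x^2A_E=-\frac\nu2E''A'(v)|\p_xv|^2.
\end{equation}

Fix $j$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $Q_{j+1}$, and zero
outside $Q_j$ and near its bottom and lateral sides, with derivatives of
order at most two bounded by $C4^j$. Let $E_0$ vanish on $(-\infty,k_j]$,
with $0\le E_0''\le1$ and $E_0''=1$ on $[k_j+d_j,\infty)$. Testing
\eqref{ent} for $E_0$ with $\zeta$, and dropping the nonnegative term at
$t=0$, gives
\begin{equation}\label{diss}
\nu\iint_Q\zeta E_0''|\p_xv|^2\le C^{j+1}m_j.
\end{equation}

Let $E_1$ increase from $0$ to $1$ on $[k_j+d_j,k_j+2d_j]$, and let $E_2$ do
so on $[k_j+3d_j,k_{j+1}]$. Both are constant on either side of these
intervals, and $|E_i'|\le C/d_j$, $|E_i''|\le C/d_j^2$. For $i=1,2$ put
\[
\rho_i=\zeta E_i,\qquad F_i=\zeta\Big(f_{E_i}-\frac\nu2\p_xA_{E_i}\Big).
\]
By \eqref{ent}, $\p_t\rho_i+\p_xF_i=S_i$, where
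\[
S_i=E_i\p_t\zeta+\Big(f_{E_i}-\frac\nu2\p_xA_{E_i}\Big)\p_x\zeta
-\frac\nu2\zeta E_i''A'(v)|\p_xv|^2.
\]
From \eqref{diss} and $\nu|\p_xv|\le C$ we get
\begin{equation}\label{mass}
\sup_t\int\rho_i\,\dif x\le\|S_i\|_{L^1(Q)}\le C^{j+1}m_j.
\end{equation}

The functional $M(t)=\iint_{x<y}\rho_1(t,x)\rho_2(t,y)\,\dif x\,\dif y$
satisfies
\[
M'=\int(\rho_1F_2-\rho_2F_1)\dif x
+\iint_{x<y}\big(S_1(x)\rho_2(y)+\rho_1(x)S_2(y)\big)\dif x\,\dif y.
\]
Integrating in time and using \eqref{mass}, we obtain
\begin{equation}\label{inter}
\Big|\iint_Q(\rho_1F_2-\rho_2F_1)\Big|\le C^{j+1}m_j^2.
\end{equation}
On $\Omega\cap\{v\ge k_j+3d_j\}$ we have $E_1=1$, $\p_xA_{E_1}=0$ and
$f_{E_1}=\bar f:=\int E_1'f'$. Elsewhere $\rho_2=F_2=0$. Hence
\[
\rho_1F_2-\rho_2F_1=\zeta^2(f_{E_2}-\bar fE_2)-\frac\nu2\zeta^2\p_xA_{E_2}.
\]
On $\Omega$, the function $f_{E_2}-\bar fE_2=\int_{k_0}^vE_2'(f'-\bar f)$
has a fixed sign and modulus at least $\kappa d_jE_2$. After integration by
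parts, the last term contributes at most $C^{j+1}\nu m_j$ to the integral.
Thus \eqref{inter} and \eqref{mlow} yield
\[
m_{j+1}\le C^{j+1}(m_j^2+\nu m_j)\le C^{j+1}m_j^{3/2},
\]
with a larger $C$ in the last step. This recursion forces $m_j\to0$ if $m_0$
is below a constant $\delta>0$ depending only on $C$. That would contradict
\eqref{mlow}. Hence $|\Omega|\ge m_0\ge\delta$.
\end{proof}

\begin{lemma}\label{hole}
Let $v$ be a solution on $Q$. Suppose $x_1<x_2$, and that $(0,x_1)$ and
$(0,x_2)$ lie in the same component of $Q\cap\{v>c\}$. Then $v(0,\cdot)>c$
on $[x_1,x_2]$.
\end{lemma}

\begin{proof}
Join the two points by a polygonal path in the component. Push it slightly
towards negative times, add two short segments at its ends, and erase loops.
We get a simple arc on which $v>c$ and which meets $\{t=0\}$ only at its
endpoints. With $\{0\}\times[x_1,x_2]$ it bounds a Jordan domain $D\subset Q$.

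For $r>0$, the minimum of $v+rt$ over $\overline D$ is attained on the arc.
Indeed, at any other minimum point we would have $\p_tv\le-r$, $\p_xv=0$ and
$\p_x^2v\ge0$, contrary to the equation. Now let $r\to0$.
\end{proof}

The following proposition describes viscous solutions that converge to a
constant or to a single shock.

\begin{proposition}\label{layer}
Let $v^n$ be solutions with viscosities $\nu_n\to0$, defined on domains
exhausting $\R^2$. Suppose that $v^n$ converges in $L^1_{\rm loc}(\R^2)$ to
the function $\bar u$ equal to $u_\pm$ on $\{\pm(x-st)>0\}$, where $s\in\R$
and $u_-=u_+$ is allowed. Put $\ell(c)=f(u_-)+s(c-u_-)$ and
\[
z^n=f(v^n)-\ell(v^n)-\frac{\nu_n}2\p_xA(v^n).
\]
Then $\ell(u_+)=f(u_+)$, and
\begin{itemize}
\item[(i)] $\dist(v^n,K)\to0$ locally uniformly on $\R^2$;
\item[(ii)] $v^n\to u_\pm$ locally uniformly on $\{\pm(x-st)>0\}$;
\item[(iii)] $z^n\to0$ and $\nu_n\p_xz^n\to0$ locally uniformly on $\R^2$.
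\end{itemize}
\end{proposition}

\begin{proof}
As a limit of viscous solutions, $\bar u$ is an entropy solution. So it
satisfies the Rankine--Hugoniot condition $\ell(u_+)=f(u_+)$ and Oleinik's
chord condition. Passing to the moving frame replaces $f$ by $f-\ell$.
Reflecting $x$ if necessary, we may therefore assume that
\[
s=0,\quad \ell=0,\quad u_-\ge u_+,\quad f(u_\pm)=0,\quad f\le0\text{ on }K.
\]
The equation reads $\p_tv^n+\p_xz^n=0$. Differentiating $z^n$ gives
\begin{equation}\label{zeq}
\p_tz^n+f'(v^n)\p_xz^n=\frac{\nu_n}2\p_x\big(A'(v^n)\p_xz^n\big).
\end{equation}
By (P1), $z^n$ is locally bounded, uniformly in $n$.

\medskip
\textbf{Step 1: proof of (i) and (ii).}
Suppose $v^n>c'>c>u_-$ along a bounded sequence of points. By Lemma
\ref{spike}, the sets $\{v^n>c\}$ have measure at least $\delta$ in a fixed
compact set. This contradicts convergence in $L^1_{\rm loc}$. Values below
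$u_+$ are excluded in the same way. For (ii), apply the rescaled lemma on
cylinders of a fixed small size that avoid $\{x=0\}$.

\medskip
\textbf{Step 2: an upper bound for $z^n$.}
Let $\mathcal E$ be the set of $K$-valued solutions on $\R^2$ with viscosity
$1$. By (P1) it is compact in $C^\infty_{\rm loc}$, and it is translation
invariant. For any bounded sequence $(t_n,x_n)$, the functions
$v^n(t_n+\nu_n\tau,x_n+\nu_n\xi)$ converge in $C^\infty_{\rm loc}$, along a
subsequence, to some $V\in\mathcal E$. We call $V$ an \emph{inner limit} at
$(t_n,x_n)$. The rescaled $z^n$ then converge to
\[
z[V]=f(V)-\tfrac12\p_\xi A(V).
\]

We claim that $z[V]\le0$ for all $V\in\mathcal E$. The supremum $\mu$ of
$z[V](0,0)$ over $\mathcal E$ is attained, say at $V$. By translation
invariance, $z[V]\le\mu$ everywhere. The strong maximum principle for
\eqref{zeq} gives $z[V](0,\cdot)\equiv\mu$. If $\mu>0$, then
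$\frac12\p_\xi A(V(0,\xi))\le-\mu$ for all $\xi$. This is impossible because
$V$ is bounded.

Hence $(z^n)^+\to0$ locally uniformly. By (ii), inner limits away from
$\{x=0\}$ are the constants $u_\pm$, so
\begin{equation}\label{zout}
z^n\to0\quad\text{locally uniformly on }\{x\ne0\}.
\end{equation}
If $u_-=u_+$, every inner limit is constant and (iii) follows. From now on
$u_->u_+$.

\medskip
\textbf{Step 3: asymptotic monotonicity.}
For bounded sequences $t_n$ and $x_n<y_n$, we claim that
\begin{equation}\label{mono}
\limsup_{n\to\infty}\big(v^n(t_n,y_n)-v^n(t_n,x_n)\big)\le0.
\end{equation}
Otherwise, by (i), there are $u_+<c<c'<u_-$ such that, along a subsequence,
$v^n(t_n,x_n)<c$ and $v^n(t_n,y_n)>c'$. By (ii), $x_n,y_n\to0$. Let
$Q^n=(t_n,y_n)+Q$, and let $\Omega_n$ be the component of $Q^n\cap\{v^n>c\}$
containing $(t_n,y_n)$.

Fix $r\in(0,\frac12)$. For large $n$, (ii) gives $v^n<c$ on
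$Q^n\cap\{x\ge r\}$ and $v^n>c$ on the rectangle $Q^n\cap\{x\le-r\}$. If
$\Omega_n$ met this rectangle, it would contain $(t_n,-r)$. Lemma \ref{hole}
would then give $v^n(t_n,x_n)>c$, which is false. So $|\Omega_n|\le2r$. For
small $r$ this contradicts Lemma \ref{spike}.

\medskip
\textbf{Step 4: choice of a time.}
Fix $R>1$ and put $J=[-R-1,-R]$. Define $\Phi^n$ by
\[
\p_x\Phi^n=v^n,\qquad \p_t\Phi^n=-z^n,\qquad \Phi^n(0,0)=0.
\]
These functions are locally Lipschitz, uniformly in $n$. By \eqref{zout}
they converge locally uniformly to $\int_0^x\bar u$. Choose one level $c_k$
in each gap, and let
\[
G_k^n(t)=\max_{|x|\le1}\big(\Phi^n(t,x)-c_kx\big).
\]
For each $k$, $G_k^n\to0$ uniformly on $J$. For large $n$, (ii) shows that
every maximizer $x$ is interior, so that $v^n(t,x)=c_k$. The function $G_k^n$
is Lipschitz. Wherever it is differentiable, $(G_k^n)'(t)=-z^n(t,x)$ for
every maximizer $x$.

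By Step 2, the negative part of $(G_k^n)'$ tends to zero uniformly on $J$.
Its integral over $J$ also tends to zero. Hence $(G_k^n)'\to0$ in $L^1(J)$,
and
\[
\int_J\sum_k2^{-k}\min\{1,|(G_k^n)'(t)|\}\,\dif t\to0.
\]
We can thus choose $t_n\in J$ and $x_{n,k}\in[-1,1]$ such that, for every $k$,
\begin{equation}\label{goodtime}
v^n(t_n,x_{n,k})\to c_k,\qquad z^n(t_n,x_{n,k})\to0.
\end{equation}

\medskip
\textbf{Step 5: proof of (iii).}
We first show that $z^n(t_n,\cdot)\to0$ uniformly on $[-R,R]$. Let
$|y_n|\le R$, let $V$ be an inner limit at $(t_n,y_n)$, and put $c=V(0,0)$.
We must prove that $z[V](0,0)=0$. By \eqref{mono}, $V(0,\cdot)$ is
nonincreasing. Therefore $f(c)\le z[V](0,0)\le0$, and we are done if
$f(c)=0$.

Otherwise $c$ lies in the same gap as some $c_k$. Along a further
subsequence, let $V_k$ be an inner limit at $(t_n,x_{n,k})$. By
\eqref{goodtime} and Step 2, $z[V_k]$ attains its maximum $0$ at the origin.
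The strong maximum principle gives $z[V_k](0,\cdot)\equiv0$, that is,
$V_k(0,\cdot)=U_{c_k}$. This profile decreases through the whole gap, so
$V_k(0,-\xi_0)>c>V_k(0,\xi_0)$ for some $\xi_0>0$. By \eqref{mono},
$|y_n-x_{n,k}|\le\xi_0\nu_n$ for large $n$. Hence $z^n(t_n,y_n)\to0$, as
required.

Together with \eqref{zout}, this shows that $z^n\to0$ uniformly on the
parabolic boundary of $[t_n,R]\times[-R,R]$. By the maximum principle for
\eqref{zeq}, $z^n\to0$ uniformly on $[-R,R]^2$. As $R$ is arbitrary, every
inner limit satisfies $z[V]\equiv0$. This also gives $\nu_n\p_xz^n\to0$
locally uniformly.
\end{proof}

We now return to the coefficients of \eqref{sde}.

\begin{proposition}\label{path}
Let $\varphi:[0,T]\to\R$ be absolutely continuous. For almost every
$t_0\in(0,T)$ the following holds, with
\[
\theta=\dot\varphi(t_0),\qquad u_\pm=w(t_0,\varphi(t_0)\pm),\qquad
l(t)=\varphi(t_0)+\theta(t-t_0).
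\]
If $u_-\ne u_+$, then $\theta=\iota s$. Moreover, for every $\eta>0$ there
is $h_0>0$ such that, for $h\in(0,h_0)$ and all $\e$ small enough depending
on $h$, the following hold on
$B_h=\{|t-t_0|\le h,\ |x-l(t)|\le h\}$.
\begin{itemize}
\item[(a)] $\dist(w^\e,K)\le\eta$, and $|w^\e-u_\pm|\le\eta$ wherever
$\pm(x-l(t))\ge\eta h$.
\item[(b)] If $u_-\ne u_+$, there is a smooth $z^\e$ such that
$(\p_t+\theta\p_x)w^\e=-\p_xz^\e$ and
\[
|z^\e|+\e|\p_xz^\e|+|\e\p_xw^\e-q(w^\e)|\le\eta.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The case $\iota=-1$ follows from the case $\iota=1$ applied to
$\varphi(T-\cdot)$. So let $\iota=1$, and write
$u_\pm(t)=u(t,\varphi(t)\pm)$. By (P3), for every $t>0$,
\[
j\int_0^{1/j}|u(t,\varphi(t)\pm y)-u_\pm(t)|\,\dif y\to0
\qquad(j\to\infty).
\]
By the theorems of Egorov and Lusin, there are compact sets of nearly full
measure on which this convergence is uniform and $u_\pm(\cdot)$ are
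continuous. Almost every $t_0$ is a density point of such a set and a point
of differentiability of $\varphi$. At such a point,
\begin{equation}\label{blow}
u(t_0+h\tau,\varphi(t_0)+h\xi)\longrightarrow
u_-1_{\{\xi<\theta\tau\}}+u_+1_{\{\xi>\theta\tau\}}
\end{equation}
in $L^1_{\rm loc}(\R^2)$ as $h\to0$. The limit is a weak solution, so
$\theta=s$ if $u_-\ne u_+$. In that case take
$z^\e=f(u^\e)-\ell(u^\e)-\frac\e2\p_xA(u^\e)$. Then
\[
(\p_t+\theta\p_x)u^\e=-\p_xz^\e,\qquad
\e\p_xu^\e-q(u^\e)=-2z^\e/A'(u^\e).
\]

Suppose the remaining assertion fails for some $\eta$. Then there are
$h_n\to0$ such that (a) or (b) fails on $B_{h_n}$ for arbitrarily small
$\e$. By (P2) and \eqref{blow}, we can choose such values $\e_n$ so small
that $\nu_n=\e_n/h_n\to0$ and
\[
v^n(\tau,\xi)=u^{\e_n}(t_0+h_n\tau,\varphi(t_0)+h_n\xi)
\]
converges in $L^1_{\rm loc}$ to the limit in \eqref{blow}. Since $v^n$ has
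viscosity $\nu_n$, this contradicts Proposition \ref{layer}.
\end{proof}

\section{Large deviation principle}

\begin{definition}
A function $I:C([0,T],\R)\to[0,\infty]$ is a \emph{good rate function} if its
sublevel sets are compact in the uniform norm. The family $\{X^\e\}$
satisfies the LDP with speed $\e$ and rate function $I$ if, for all Borel
sets $B$,
\begin{align*}
-\inf_{B^\circ}I&\le\liminf_{\e\to0}\e\log\PP(X^\e\in B)\\
&\le\limsup_{\e\to0}\e\log\PP(X^\e\in B)\le-\inf_{\overline B}I.
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Assume (A1)--(A3), and let $\iota=\pm1$. The solutions of \eqref{sde} satisfy
the LDP on $C([0,T],\R)$ with speed $\e$ and the good rate function
\begin{equation}\label{rate}
I(\varphi)=\int_0^T
\Lambda\big(w(t,\varphi(t)-),w(t,\varphi(t)+),\dot\varphi(t)\big)\dif t
\end{equation}
if $\varphi\in H^1([0,T])$ and $\varphi(0)\in S$, and $I(\varphi)=\infty$
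otherwise.
\end{theorem}

We need a lower bound for the probability of following a prescribed path.

\begin{lemma}\label{steer}
Let $\Delta=[t_1,t_2]\subset[0,T]$, $\gamma\in H^1(\Delta)$, $\rho>0$ and
$|x-\gamma(t_1)|\le\rho$. Suppose $\Sigma>0$ satisfies
\[
\int_\Delta\sup_{|y-\gamma(t)|\le2\rho}L(w^\e(t,y),\dot\gamma(t))\,\dif t
\le\Sigma.
\]
If $\e\le\rho^2/(4T\max a)$, then
\[
\PP_{t_1,x}\Big(\sup_\Delta|X^\e-\gamma|<2\rho\Big)
\ge\frac12\exp\Big(-\frac\Sigma\e-\sqrt{\frac{8\Sigma}\e}\Big).
\]
One may always take $\Sigma=C_0\int_\Delta(1+\dot\gamma^2)\dif t$, where
$C_0$ depends only on $b$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $\alpha=(\dot\gamma-b(w^\e))/\sigma(w^\e)$, evaluated along $X^\e$ until
$|X^\e-\gamma|$ reaches $2\rho$, and let $\alpha=0$ afterwards. Then
$\int\alpha^2\le2\Sigma$. By Girsanov's theorem,
$\widetilde W=W-\e^{-1/2}\int\alpha\,\dif t$ is a Brownian motion under an
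equivalent measure $\widetilde\PP$, and
\[
\frac{\dif\PP}{\dif\widetilde\PP}
=\exp\Big(-\frac1{\sqrt\e}\int\alpha\,\dif\widetilde W
-\frac1{2\e}\int\alpha^2\dif t\Big).
\]
The deterministic function $w^\e$ is unchanged. So until the exit time,
$\dif(X^\e-\gamma)=\sqrt\e\,\sigma(w^\e)\dif\widetilde W$. By Doob's
inequality, the exit has $\widetilde\PP$-probability at most $1/4$. By
Chebyshev's inequality, so does the event
$\int\alpha\,\dif\widetilde W>\sqrt{8\Sigma}$. Integrating the density over
the complement of these two events proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The drift of $X^\e$ is bounded. Its martingale part is $\sqrt\e$ times a
Brownian motion run with a clock of bounded speed. The $\frac14$-H\"older
norm of Brownian motion has Gaussian tails, so $\{X^\e\}$ is exponentially
tight. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it suffices to prove
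that for every $\varphi$,
\begin{equation}\label{local}
\begin{split}
&\lim_{\delta\to0}\limsup_{\e\to0}\e\log\PP(\|X^\e-\varphi\|_\infty<\delta)\\
&\qquad=\lim_{\delta\to0}\liminf_{\e\to0}
\e\log\PP(\|X^\e-\varphi\|_\infty<\delta)=-I(\varphi).
\end{split}
\end{equation}

This is clear if $\varphi(0)\notin S$. For any partition $(t_i)$ of $[0,T]$,
the exponential martingale inequality and the Markov property bound the
first limit in \eqref{local} from above by
\[
-\sum_i\frac{\big(|\varphi(t_{i+1})-\varphi(t_i)|
-(t_{i+1}-t_i)\max|b|\big)_+^2}{2(t_{i+1}-t_i)\max a}.
\]
If $\varphi\notin H^1$, these sums are unbounded, and \eqref{local} follows.

Now let $\varphi\in H^1$ with $\varphi(0)\in S$. Denote the integrand in
\eqref{rate} by $\Lambda_\varphi$; it is integrable by Lemma \ref{basic}.
Call $t_0$ \emph{good} if it satisfies Proposition \ref{path} and is a
Lebesgue point of $\Lambda_\varphi$, $\dot\varphi$ and $\dot\varphi^2$.
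Almost every $t_0$ is good. We reduce \eqref{local} to two claims. In both,
$t_0$ is good, $\eta,\delta>0$, $h$ is small enough depending on
$t_0,\eta,\delta$, and $\Delta=[t_0,t_0+h]$.

\begin{itemize}
\item[(\textbf{LDP1})] There is $\delta_\Delta>0$ such that
\[
\limsup_{\e\to0}\e\log\sup_x
\PP_{t_0,x}\Big(\sup_\Delta|X^\e-\varphi|<\delta_\Delta\Big)
\le-\int_\Delta\Lambda_\varphi+\eta h.
\]
\item[(\textbf{LDP2})] For all small enough $\rho>0$, the event
\[
D=\Big\{\sup_\Delta|X^\e-\varphi|<\delta,\
|X^\e(t_0+h)-\varphi(t_0+h)|\le2\rho\Big\}
\]
satisfies
\[
\liminf_{\e\to0}\e\log\inf_{|x-\varphi(t_0)|\le\rho}\PP_{t_0,x}(D)
\ge-\int_\Delta\Lambda_\varphi-\eta h.
\]
\end{itemize}

Assume these claims, and fix $\eta$ and $\delta$. By Vitali's covering
theorem, there are finitely many disjoint intervals satisfying both claims
such that the integral of $1+\dot\varphi^2+\Lambda_\varphi$ over their
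complement is at most $\eta$. By (LDP1) and the Markov property, the first
limit in \eqref{local} is at most $-I(\varphi)+(T+1)\eta$.

For the lower bound, partition $[0,T]$ into these intervals and the
complementary ones. On the former use (LDP2). On the latter use Lemma
\ref{steer} with $\gamma=\varphi$. On the $i$th interval take the radius
$2^i\rho$, where $\rho$ is small enough for all the finitely many steps. By
(A3), the probability that $|X^\e(0)-\varphi(0)|\le\rho$ stays bounded below
as $\e\to0$. The Markov property gives
\[
\liminf_{\e\to0}\e\log\PP(\|X^\e-\varphi\|_\infty<\delta)
\ge-I(\varphi)-(T+C_0)\eta.
\]
Letting $\eta\to0$ proves \eqref{local}. The two claims are verified in
Propositions \ref{upper} and \ref{lower}.
\end{proof}

For the rest of this section we fix a good $t_0$ and keep the notation of
Proposition \ref{path}. We write
\[
\lambda=\Lambda(u_-,u_+,\theta),\qquad \beta=b-\theta,\qquad
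\mathsf H(c,p)=\tfrac12a(c)p^2+\beta(c)p.
\]
Since $\int_\Delta\Lambda_\varphi=\lambda h+o(h)$, it is enough to prove the
claims with $\int_\Delta\Lambda_\varphi$ replaced by $\lambda h$. We may also
replace $\eta$ by $C\eta$, where $C$ does not depend on $\eta$.

\subsection{The upper bound}

The following lemma turns the spectral bound into an inequality in the state
variable.

\begin{lemma}\label{riccati}
Suppose $u_-\ne u_+$. For every $\eta>0$ there is $P\in C^\infty(\R)$, with
$P'$ compactly supported in $K\setminus\mathcal N$, such that
\begin{equation}\label{ric}
\tfrac12a(c)q(c)P'(c)+\mathsf H(c,P(c))\le-\lambda+\eta,\qquad c\in K.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\lambda-\eta/3$. First consider one gap, with profile $U=U_c$. A
nontrivial solution of $\mathcal G_cy+\mu y=0$ cannot have two zeros.
Otherwise its restriction between them, extended by zero, would give the
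quotient \eqref{SL} the value $\mu<\lambda$. So the solution $y_n$ with
$y_n(-n)=0$ and $y_n'(-n)=1$ is positive on $(-n,\infty)$. There
$p_n=y_n'/y_n$ solves
\begin{equation}\label{ric0}
\tfrac12a(U)p'+\mathsf H(U,p)=-\mu.
\end{equation}
There is $M\ge2$ such that \eqref{ric0} implies $p'\le-p^2/2$ whenever
$|p|\ge M$. Since $p_n$ is finite on $(-n,\infty)$, it follows that
$-M\le p_n(\xi)\le\max\{M,2/(\xi+n)\}$. A subsequence of $p_n$ therefore
converges to a solution $p$ of \eqref{ric0} on $\R$ with $|p|\le M$.

Let $\pi=-\beta/a$. For $c'\in\mathcal N$, Lemma \ref{basic} gives
$\mathsf H(c',\pi(c'))=-L(c',\theta)\le-\lambda$. Choose $r>0$ such that
\begin{equation}\label{block}
\mathsf H(c,\pi(c'))\le-\mu\qquad
\text{for }c'\in\mathcal N,\ c\in K,\ |c-c'|\le2r.
\end{equation}
Since $\mathcal N$ is nowhere dense, we can remove finitely many gaps from
$K$ so that what remains consists of closed intervals of length at most $r$,
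possibly points. Call them blocks. Their endpoints belong to $\mathcal N$.
On each block let $P$ be the constant $\pi(c')$, where $c'$ is one of its
endpoints. Then \eqref{ric} holds there by \eqref{block}.

Consider a removed gap, with $U$ and $p$ as above. Let $\pi_\pm$ be the
constants on the blocks containing $U(\pm\infty)$. Take smooth
$\chi_\pm:\R\to[0,1]$ with disjoint supports, equal to $1$ near $\pm\infty$
and supported where $|U-U(\pm\infty)|\le r$. Their derivatives can be made
arbitrarily small. Set
\[
\tilde p=(1-\chi_+-\chi_-)p+\chi_+\pi_++\chi_-\pi_-.
\]
By \eqref{ric0}, \eqref{block} and the convexity of $\mathsf H$ in its second
variable,
\[
\tfrac12a(U)\tilde p'+\mathsf H(U,\tilde p)
\le-\mu+\tfrac12a(U)\sum_\pm|\chi_\pm'|\,|p-\pi_\pm|
\le-\lambda+\tfrac23\eta.
\]
The function $\tilde p$ is $C^1$ and constant near $\pm\infty$. We can
mollify it at the price of a further $\eta/3$. Define $P$ on the gap by
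$P(U(\xi))=\tilde p(\xi)$, so that $(qP')(U)=\tilde p'$. Finally, extend $P$
by constants outside $K$.
\end{proof}

\begin{proposition}\label{upper}
Claim {\rm(LDP1)} holds.
\end{proposition}

\begin{proof}
If $u_-\ne u_+$, take $P$ from Lemma \ref{riccati}. If $u_-=u_+$, take the
constant $P=-\beta(u_-)/a(u_-)$; all terms below involving derivatives of $P$
are then absent. Apply Proposition \ref{path} with an accuracy $\eta_1$, to
be chosen in terms of $P$ and $\eta$. On $B_h$ define
\[
\Theta(t,x)=\int_{l(t)}^xP(w^\e(t,y))\,\dif y.
\]
Then $\p_x\Theta=P(w^\e)$ and
$\e\p_x^2\Theta=(qP')(w^\e)+O(\eta_1)$. By Proposition \ref{path}(b) and
integration by parts,
\[
(\p_t+\theta\p_x)\Theta
=-\big[P'(w^\e)z^\e\big]_{l(t)}^x
+\int_{l(t)}^xP''(w^\e)\,\p_yw^\e\,z^\e\,\dif y.
\]

Take $\eta_1$ smaller than the minimum of $|q|$ on the support of $P'$. At
any point where $w^\e$ takes a value $c$ in that support, $\p_xw^\e$ is
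nonzero and has the sign of $q(c)$. So on each time slice of $B_h$, each such
value is taken at most once. Consequently
\[
\int|P''(w^\e)\p_yw^\e|\,\dif y\le\|P''\|_{L^1},
\]
and $(\p_t+\theta\p_x)\Theta=O(\eta_1)$. For $\eta_1$ small, \eqref{ric} and
Proposition \ref{path}(a) now give, on $B_h$,
\[
\p_t\Theta+b(w^\e)\p_x\Theta
+\tfrac12a(w^\e)\big(|\p_x\Theta|^2+\e\p_x^2\Theta\big)\le-\lambda+2\eta.
\]
By It\^o's formula, the process
\[
\exp\Big\{\frac1\e\big(\Theta(t,X^\e(t))+(\lambda-2\eta)(t-t_0)\big)\Big\},
\]
stopped on leaving $B_h$, is a supermartingale.

Choose $\eta_2\in(0,\frac14)$ with $4\eta_2\|P\|_\infty\le\eta$. For small
$h$ we have $|\varphi-l|\le\eta_2h$ on $\Delta$. Put
$\delta_\Delta=\eta_2h$. On the event in (LDP1), the process stays in $B_h$
and $|\Theta(t,X^\e(t))|\le\eta h/2$ on $\Delta$. This event therefore has
probability at most $\exp(-(\lambda-3\eta)h/\e)$, whatever the starting point.
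\end{proof}

\subsection{The lower bound}

We first estimate the probability of staying inside a slightly perturbed
layer.

\begin{lemma}\label{confine}
Suppose $u_-\ne u_+$ and $\lambda'>\lambda$. There are
$c\in K\setminus\mathcal N$ and $R,\eta_0,\kappa>0$ with the following
property. Let $\dif\Xi=\tilde\beta\,\dif\tau+\tilde a^{1/2}\dif B$ be an It\^o
process on $[0,\tau_0]$ with $\Xi(0)=0$. Suppose that, until $\Xi$ leaves
$(-R,R)$,
\[
|\tilde\beta-\beta(U_c(\Xi))|+|\tilde a-a(U_c(\Xi))|\le\eta_0.
\]
Then $\PP(\sup_{[0,\tau_0]}|\Xi|<R)\ge\kappa e^{-\lambda'\tau_0}$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} and \eqref{SL}, there are $c\in K\setminus\mathcal N$
and $R>0$ such that the first Dirichlet eigenvalue $\lambda_R$ of
$-\mathcal G_c$ on $(-R,R)$ is less than $\lambda'$. Its eigenfunction
$y\in C^2([-R,R])$ is positive in the interior and satisfies
$|y''|\le C(y+|y'|)$. Choose $k>1$ with $k\lambda_R<\lambda'$, and take
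$\eta_0\le\frac12\min a$. On $(-R,R)$,
\begin{align*}
\tfrac12\tilde a(y^k)''+\tilde\beta(y^k)'
&\ge-k\lambda_Ry^k-C\eta_0y^{k-1}(y+|y'|)
+\tfrac12\tilde ak(k-1)y^{k-2}|y'|^2\\
&\ge-(k\lambda_R+C'\eta_0)y^k,
\end{align*}
by Young's inequality. For small $\eta_0$ this is at least $-\lambda'y^k$.

Thus $e^{\lambda'\tau}y^k(\Xi(\tau))$, stopped on leaving a compact
subinterval of $(-R,R)$, is a submartingale. Let the subinterval increase to
$(-R,R)$. Since $y(\pm R)=0$, we obtain the claim with
$\kappa=y(0)^k/\max y^k$.
\end{proof}

\begin{proposition}\label{lower}
Claim {\rm(LDP2)} holds.
\end{proposition}

\begin{proof}
We may assume $\eta<1/10$. Take $h<\delta$ so small that
$|\varphi-l|\le\eta h$ on $\Delta$, and let $\rho\le\eta h/4$. We apply
Proposition \ref{path} with an accuracy $\eta_1\le\eta$.

Suppose first that $u_-=u_+$. If $\eta_1$ is small, then on $B_h$,
\[
L(w^\e,p)\le L(u_-,p)+\eta(1+p^2)\qquad\text{for all }p\in\R.
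\]
Since $t_0$ is a Lebesgue point of $\dot\varphi$ and $\dot\varphi^2$, Lemma
\ref{steer} applies with $\gamma=\varphi$ and $\Sigma=(\lambda+C\eta)h$ for
small $h$. Here and below $C$ depends only on $\theta,b,\sigma$. This proves
the claim in this case.

Now let $u_-\ne u_+$. Take $c,R,\eta_0,\kappa$ from Lemma \ref{confine} with
$\lambda'=\lambda+\eta$, and choose $\eta_1$ small in terms of them. By
Proposition \ref{path}(a), for each $t\in\Delta$ there is a point $y^\e(t)$
with
\[
w^\e(t,y^\e(t))=c,\qquad |y^\e(t)-l(t)|\le\eta h.
\]
Since $q(c)\ne0$, part (b) shows that this point is unique and depends
smoothly on $t$. It also gives
\[
|\dot y^\e-\theta|=\frac{|\p_xz^\e|}{|\p_xw^\e|}\le\frac{2\eta_1}{|q(c)|}.
\]
By (b) and Gronwall's inequality,
$w^\e(t,y^\e(t)+\e\xi)=U_c(\xi)+O(\eta_1)$ uniformly for $|\xi|\le R$ and
$t\in\Delta$. Therefore, if $X^\e(t_1)=y^\e(t_1)$, the process
\[
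\Xi(\tau)=\e^{-1}(X^\e-y^\e)(t_1+\e\tau)
\]
satisfies the hypothesis of Lemma \ref{confine} as long as
$t_1+\e\tau\in\Delta$. We realize the event $D$ in three stages, starting
from $x$ with $|x-\varphi(t_0)|\le\rho$.

\medskip
\textbf{Step 1: reaching the layer.}
If $x=y^\e(t_0)$, there is nothing to do. Otherwise let
$\varsigma=\sgn(y^\e(t_0)-x)$. Apply Lemma \ref{steer} on
$[t_0,t_0+2\eta h]$ to $\gamma(t)=l(t)+\varsigma(t-t_0)$. A path staying
within $2\rho$ of $\gamma$ must cross $y^\e$. So, with probability at least
$e^{-C\eta h/\e}$ for small $\e$, the process meets $y^\e$ by time
$t_0+2\eta h$, and $|X^\e-l|\le3\eta h$ until the first meeting.

\medskip
\textbf{Step 2: following the layer.}
Use the strong Markov property at that meeting and Lemma \ref{confine}. With
conditional probability at least $\kappa e^{-(\lambda+\eta)h/\e}$, the
process stays within $R\e$ of $y^\e$ until time $t_0+h-\eta h$. For small
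$\e$ this implies $|X^\e-l|\le2\eta h$.

\medskip
\textbf{Step 3: returning to the path.}
On the remaining interval, of length $\eta h$, apply Lemma \ref{steer} to the
segment joining the current position to $\varphi(t_0+h)$. Its slope differs
from $\theta$ by at most $3$. With conditional probability at least
$e^{-C\eta h/\e}$, the process ends within $2\rho$ of $\varphi(t_0+h)$ and
keeps $|X^\e-l|\le3\eta h$.

\medskip
Throughout the three stages, $|X^\e-\varphi|\le4\eta h<\delta$. Hence
$\PP_{t_0,x}(D)\ge\kappa\exp(-(\lambda+C\eta)h/\e)$ for small $\e$, uniformly
in $x$.
\end{proof}

\section{Applications}

By Proposition \ref{path}, for almost every time that a path spends at a jump
of $w$, its velocity is $\iota s$. So $\Lambda$ has to be computed only for
$\theta=\iota s$. By Lemma \ref{basic}, only nonconstant profiles $U=U_c$
need to be considered.

\subsection{Density-dependent McKean--Vlasov SDEs}

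Put $f(c)=cb(c)$ and $A(c)=c\sigma^2(c)$. We assume:
\begin{itemize}
\item[(B1)] $b,\sigma\in C^\infty([0,\infty))$, $\sigma>0$, $A'>0$, and $f$
is affine on no interval. The initial density $u_0$ is bounded and has
compact support $S$.
\end{itemize}
The condition on $f$ holds, for example, whenever $b$ is analytic and
nonconstant.

Take $\iota=1$. The probability densities $u^\e(t,\cdot)$ solve the
Fokker--Planck equation of \eqref{sde}. By the superposition principle
\cite[Theorem 2.6]{Fi} and uniqueness in law for \eqref{sde}, they are the
marginals of the solution with initial density $u_0$. This process therefore
solves \eqref{mv}. Conversely, the density of any solution of \eqref{mv} with
uniformly bounded density solves \eqref{pde}, and so equals $u^\e$ by (P1).

\begin{theorem}\label{thmv}
Assume (B1). The solutions of \eqref{mv} with uniformly bounded density
satisfy the LDP with speed $\e$ and the good rate function
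\[
I(\varphi)=\int_0^T
\frac{|\dot\varphi(t)-b(u^*(t,\varphi(t)))|^2}
{2\sigma^2(u^*(t,\varphi(t)))}\dif t
\]
for $\varphi\in H^1$ with $\varphi(0)\in S$, and $I=\infty$ otherwise. Here
$u^*(t,x)=\max\{u(t,x-),u(t,x+)\}$.
\end{theorem}

\begin{proof}
Let $u_-\ne u_+$ and $c^*=\max\{u_-,u_+\}$. By Theorem \ref{main}, it
suffices to show that $\Lambda(u_-,u_+,s)=L(c^*,s)$. Lemma \ref{basic} gives
the inequality $\le$.

For the converse, write $\ell(c)=sc+j$. A nonconstant profile $U$ is positive
and satisfies $f(U)-sU=j+\frac12(A(U))'$. Dividing by $A(U)=Ua(U)$ gives
\[
\frac{b(U)-s}{a(U)}=\frac j{A(U)}+\frac12\big(\log A(U)\big)'.
\]
Substitute $\psi=A(U)^{1/2}y$ in \eqref{ray}, with $y$ compactly supported.
The cross term $-j(y^2)'$ integrates to zero, so
\[
\mathcal R_c(\psi)
=\frac{\int\big(A(U)(y')^2+j^2y^2/A(U)\big)\dif\xi}{2\int Uy^2\,\dif\xi}
\ge\frac{j^2}{2c^*A(c^*)}.
\]
Here we used that $cA(c)$ is increasing. Since $j=c^*(b(c^*)-s)$, the right
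side equals $L(c^*,s)$.
\end{proof}

\subsection{Rank-based McKean--Vlasov SDEs}

Let $F^\e(t,\cdot)$ be the distribution function of $X^\e(t)$, and consider
\begin{equation}\label{rank}
\dif X^\e(t)=b\big(F^\e(t,X^\e(t))\big)\dif t
+\sqrt\e\,\sigma\big(F^\e(t,X^\e(t))\big)\dif W(t).
\end{equation}
We assume:
\begin{itemize}
\item[(B2)] $b,\sigma\in C^\infty([0,1])$, $\sigma>0$, and $b$ is constant on
no interval. The initial law has compact support $S$ and distribution
function $u_0$.
\end{itemize}
Take $f'=b$, $A'=\sigma^2$ and $\iota=1$. Then $\p_xu^\e$ solves the
Fokker--Planck equation of \eqref{sde}. As above, the solution of \eqref{sde}
solves \eqref{rank} with $F^\e=u^\e$.

\begin{theorem}
Assume (B2). These solutions of \eqref{rank} satisfy the LDP with speed $\e$
and the good rate function
\[
I(\varphi)=\int_0^T1_{\{u(t,\varphi(t)-)=u(t,\varphi(t)+)\}}\,
L\big(u(t,\varphi(t)+),\dot\varphi(t)\big)\dif t
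\]
for $\varphi\in H^1$ with $\varphi(0)\in S$, and $I=\infty$ otherwise.
\end{theorem}

\begin{proof}
For a nonconstant profile $U$, let $\psi=|f(U)-\ell(U)|^{1/2}$. The profile
equation gives
\[
\psi'=\frac{b(U)-s}{a(U)}\psi,\qquad \psi^2=\tfrac12a(U)|U'|.
\]
So $\psi\in H^1(\R)$ and $\mathcal R_c(\psi)=0$. Thus following a shock costs
nothing, and Theorem \ref{main} gives the result.
\end{proof}

\subsection{Forward-backward SDEs and optimal control}\label{sec:fb}

We assume:
\begin{itemize}
\item[(B3)] $b\in C^\infty(\R)$ is constant on no interval, $g$ is bounded
and Borel, and $X^\e(0)=x$.
\end{itemize}
Take $f'=-b$, $A(c)=c$, $\sigma=1$, $u_0=g$ and $\iota=-1$. Let $X^\e$ solve
\eqref{sde}. By It\^o's formula, $Y^\e(t)=w^\e(t,X^\e(t))$ is a bounded
martingale. The law of $X^\e$ is equivalent to that of $x+\sqrt\e W$, and
$u^\e(t,\cdot)\to g$ in $L^1_{\rm loc}$ as $t\to0$. Hence
$Y^\e(T)=g(X^\e(T))$, and we have a solution of \eqref{fb}. For Lipschitz $g$
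it is the unique solution \cite{De}.

If $f$ is convex with Legendre transform $f^*$, and $G'=g$, then $X^\e$ is
also the optimal state for the problem of minimizing
\[
\mathbb E\Big[\int_0^Tf^*(-\alpha(t))\dif t+G(X(T))\Big],\qquad
\dif X=\alpha\,\dif t+\sqrt\e\,\dif W.
\]
Indeed, $w^\e$ is the space derivative of the value function.

\begin{theorem}\label{thfb}
Assume (B3). For every $T>0$, the forward components $X^\e$ satisfy the LDP
with speed $\e$ and the good rate function \eqref{rate}, with $S=\{x\}$. At
points of continuity of $w(t,\cdot)$ the integrand is
$\frac12|\dot\varphi-b(w)|^2$. On a shock it is the infimum, over nonconstant
profiles $U$, of the bottom of the spectrum in $L^2(\R)$ of
\[
\frac12\Big(-\frac{\dif^2}{\dif\xi^2}+\mathcal V_U\Big),\qquad
\mathcal V_U=(f'(U)-s)^2-f''(U)U'.
\]
\end{theorem}

\begin{proof}
On a shock $\theta=-s$, so $b(U)-\theta=s-f'(U)$. Integrating the cross term
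in \eqref{ray} by parts gives
\[
\mathcal R_c(\psi)=\frac{\int((\psi')^2+\mathcal V_U\psi^2)\dif\xi}
{2\int\psi^2\dif\xi}.
\]
Now apply Theorem \ref{main} and Lemma \ref{basic}.
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
Here $f(c)=c^{2m}/(2m)$, and the entropy solution is the stationary shock
$u=-\sgn x$. There is one profile up to translation, and
$U'=(U^{2m}-1)/m$. The potential is
\[
\mathcal V_U=U^{4m-2}+(2m-1)U^{2m-2}|U'|.
\]
It is nonnegative and tends to $1$ at $\pm\infty$, so $\lambda_m>0$. For
$m=1$ it is identically $1$, so $\lambda_1=1/2$. For general $m$ take
$\psi=|U'|^{1/2}$, which satisfies $\psi'=U^{2m-1}\psi$. Then \eqref{ray}
gives
\[
\lambda_m\le\frac{2\int U^{4m-2}|U'|\,\dif\xi}{\int|U'|\,\dif\xi}
=\int_{-1}^1c^{4m-2}\dif c=\frac2{4m-1}.\qedhere
\]
\end{proof}

\begin{remark}
The assumption that $f$ is affine on no interval is used in (P3), in Lemma
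\ref{spike}, and to make $\mathcal N$ nowhere dense. We do not know whether
it can be removed. The proof is one-dimensional and does not cover degenerate
noise.
\end{remark}

\end{document}
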